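\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Thermodynamics of the confining Flux Tube from the on-shell $S$-matrix, to all orders and without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dashen--Ma--Bernstein formula relates a free energy to forward scattering amplitudes. Beyond two bodies these are singular, and current treatments repair them by going off shell. For the effective theory of a long Flux Tube in any dimension, we give a replacement that needs only the physical $S$-matrix. It is a transition probability between two explicit Gaussian weights, each thermal on a half-line and empty outside it. We show that it is finite at every order of the derivative expansion, and that its dependence on the overlap of the half-lines gives the free energy and the closed string spectrum. Particle production and non-factorized scattering are allowed. A companion formula gives the boundary entropy in terms of the multiparticle reflection operator. For pure-phase factorized scattering our formula reduces to the Thermodynamic Bethe Ansatz at all orders. For a vertex that produces particles we check it against Euclidean perturbation theory.
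\end{abstract}

\tableofcontents

\section{Introduction}

In 1969 Dashen, Ma and Bernstein (DMB) \cite{DMB} proposed to compute the free energy of a gas from the scattering of its constituents,
\be\label{DMB}
F=F_0-\frac{1}{2\pi i}\int_0^\infty \dd E\,e^{-\beta E}\,\Tr_c\ln S(E)\,.
\ee
The trace puts every amplitude in the forward configuration. With three or more particles this sends internal propagators on shell, and the physical amplitudes diverge \cite{DM}.

Baratella, Elias Mir\'o and Gendy \cite{BEG} overcame this difficulty for the integrable Flux Tube through next-to-next-to-leading order (NNLO). They decomposed the amplitudes into time-ordered diagrams and continued them off the energy shell. They also obtained the first two orders of the leading non-universal correction. Massive integrable and non-integrable models were treated in \cite{Schubring}, and thermal masses in \cite{mass}. These methods need $S(E)$ away from the energy of the external states. The Thermodynamic Bethe Ansatz (TBA) \cite{Zam,DFG2} uses physical data only, but it requires integrability, which generic Flux Tubes lack \cite{Cooper}. Albert and Homrich \cite{AH} recently stressed that a sharp on-shell formula is missing. They asked for one that reduces to the TBA in the integrable case, and for a version with boundaries.

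In this paper we provide such a formula for the Flux Tube, with arbitrary Wilson coefficients and in any target space dimension $D$. We show that, to all orders in the derivative expansion,
\be\label{master}
\boxed{\ Z(L)\equiv\Tr\big[\rho_{\rm in}\,S^\dagger\rho_{\rm out}\,S\big]=\sum_n b_n(\beta)\,e^{-L E_n(\beta)}\ }
\ee
Here $S$ is the ordinary $S$-matrix on the infinite string. The weights $\rho_{\rm in}$ and $\rho_{\rm out}$ are Gaussian. They depend on $\beta$ and on an auxiliary length $L$, but not on the interactions. The exponents give the energies $\beta/\ell_s^2+E_n(\beta)$ of a closed Flux Tube of length $\beta$, and the $b_n$ do not depend on $L$. In particular the free energy density is
\be\label{fmaster}
f(\beta)=\frac1{\ell_s^2}-\frac1\beta\lim_{L\to\infty}\partial_L\ln Z(L)\,.
\ee
An explicit form of $Z(L)$ in terms of amplitudes is given in \eqref{explicit}.

The idea is simple. Label each massless particle by the time at which its asymptotic trajectory crosses $x=0$. The weight $\rho_{\rm in}$ removes particles that come in later than $L/2$, and $\rho_{\rm out}$ removes those that go out earlier than $-L/2$. Each supplies half of a Boltzmann factor. A particle delayed by $\Delta t$ then has a window of length $L+\Delta t$ available, which is the familiar correction to the density of states. What makes this exact is locality. Late incoming and early outgoing fields are spacelike to the interval $|x|<L/2$ at $t=0$. The two conditions therefore act as walls around a gas that they otherwise leave untouched.

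This localization of asymptotic fields is known from the scattering theory of massless waves \cite{Buchholz}. Tanimoto \cite{Tanimoto} used it to prove that, under standard assumptions, an asymptotically complete massless theory in two dimensions is determined by its asymptotic fields and its $S$-matrix. That theorem gives no formula for thermodynamic quantities. The idea of measuring a partition function by counting localized states goes back to \cite{BW}. To our knowledge \eqref{master} is new.

In Sec.~\ref{sec:stage} we define the trace and show that it is finite. In Sec.~\ref{sec:proof} we derive \eqref{master} and its extension to boundaries. In Sec.~\ref{sec:checks} we evaluate the trace directly for a family of $S$-matrices, with and without particle production. We conclude in Sec.~\ref{sec:concl}.

\section{Setting the stage: a trace between two walls}\label{sec:stage}

\subsection{Flux Tube recap}

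A long Flux Tube carries $c=D-2$ massless Goldstone bosons $X^i$ \cite{DFG1,AK}. We set $u=t+x$ and $v=t-x$, and suppress flavor indices. In the interaction picture the currents $j(u)=\partial_uX$ and $\bar j(v)=\partial_vX$ create left- and right-movers, with
\be
\langle j(u)j(u')\rangle=-\frac{1}{4\pi(u-u'-i0)^2}\,.
\ee
The free Hamiltonian is $H_0=P+\bar P$, where $P=\int\dd u:\!j^2\!:$ generates translations of $u$. After terms containing $\partial_u\partial_vX$ are removed by field redefinitions, the interaction reads
\be\label{Lint}
\mathcal L=\sum_\alpha g_\alpha\,O_\alpha(u)\,\bar O_\alpha(v)\,,\qquad h_\alpha\ge2\,.
\ee
Here $O_\alpha$ is a normal-ordered polynomial in $j$ and its derivatives, and its weight $h_\alpha$ is the total number of derivatives acting on $X$. By Lorentz invariance $\bar O_\alpha$ has the same weight.

We assume only that $\mathcal L$ has the form \eqref{Lint}, is even under $X\to-X$, and is renormalized in a local, Lorentz invariant and mass-independent scheme. Counterterms and contact contractions of $j$ with $\bar j$ are again of this form. All statements below hold order by order in the $g_\alpha$.

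We write the $S$-matrix in normal-ordered form, $S=\ :\!\mathcal S[j,\bar j]\!:$. The currents have only on-shell modes, so the Taylor coefficients of $\mathcal S$ are the physical $m\to n$ amplitudes.

\subsection{The walls}

Let $\sigma_>$ be the reduced density matrix of the free vacuum on the half-lines $u>L/2$ and $v>L/2$, acting as the identity elsewhere. Let $\sigma_<$ be the same object for $u<-L/2$ and $v<-L/2$. We choose
\be\label{rho}
\rho_{\rm in}=e^{-\beta H_0/4}\,\sigma_>\,e^{-\beta H_0/4}\,,\qquad
\rho_{\rm out}=e^{-\beta H_0/4}\,\sigma_<\,e^{-\beta H_0/4}\,.
\ee
As usual, a half-line density matrix stands for the path integral on a slit plane \cite{CC}. For each chirality the trace in \eqref{master} is then a free-field correlator on a surface $\Sigma$. This is the cylinder $u\sim u+i\beta$ with one plane attached along each of the cuts
\be\label{cuts}
\{\operatorname{Re}u>L/2,\ \operatorname{Im}u=\beta/4\}\,,\qquad
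\{\operatorname{Re}u<-L/2,\ \operatorname{Im}u=-\beta/4\}\,.
\ee
The fields in $S$ sit at $\operatorname{Im}u=0$, which we call line 1. Those in $S^\dagger$ sit at $\operatorname{Im}u=-\beta/2$, line 2.

The surface has genus zero. It is uniformized by $y\sim y+2\pi i$, with
\be\label{map}
u=\frac{\beta}{2\pi}\left(y+i\,\frac{\sinh y}{\sinh y_0}\right),\qquad y_0-\coth y_0=\frac{\pi L}{\beta}\,,\quad y_0>0\,.
\ee
Indeed, as $y$ runs along $\operatorname{Im}y=\pm\pi/2$, $u$ runs from $\mp\infty$ to $\pm(L/2+i\beta/4)$ and back. Thus \eqref{map} is the Schwarz--Christoffel map from $|\operatorname{Im}y|<\pi/2$ onto the strip $|\operatorname{Im}u|<\beta/4$ with a half-plane attached along each cut. This is one half of $\Sigma$, and the other half follows by reflection.

For real $u$, let $y_1(u)$ be the solution of \eqref{map} with $|\operatorname{Im}y_1|<\pi/2$, and let $y_2=y_1^*+i\pi$. These parametrize the two lines. The propagator on $\Sigma$, minus the vacuum contractions already included in the amplitudes, is
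\be\label{kernel}
K_{ab}(u,u')=-\frac{y_a'(u)\,y_b'(u')}{16\pi\sinh^2\frac12\big(y_a(u)-y_b(u')\big)}+\frac{\delta_{ab}}{4\pi(u-u')^2}\,.
\ee
It is smooth for all real $u,u'$. Wick's theorem gives
\be\label{explicit}
\frac{Z}{Z_0}=\exp\Bigg[\frac12\sum_{a,b=1}^2\int\dd u\,\dd u'\,K_{ab}(u,u')\bigg(\frac{\delta^2}{\delta j_a(u)\delta j_b(u')}+(j\to\bar j)\bigg)\Bigg]\,
\mathcal S^*[j_2,\bar j_2]\ \mathcal S[j_1,\bar j_1]\,\Bigg|_{j=\bar j=0}.
\ee
The free trace is computed in appendix~\ref{app:free}. Up to an irrelevant constant,
\be\label{z0}
Z_0=z_0^2\,,\qquad z_0=\beta^{-c/8}\left(\frac{\sinh^3y_0}{\cosh y_0}\right)^{c/24}.
\ee

Equations \eqref{map}--\eqref{z0} are our definition of $Z(L)$. The operator notation is shorthand for analytic continuation on $\Sigma$. For instance, $\sigma_<$ commutes with $j(u)$ for $u>-L/2$ because a current can be moved across $\operatorname{Im}u=-\beta/4$ there without meeting a cut. Likewise $\sigma_>$ commutes with $j(u)$ for $u<L/2$.

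\subsection{Absence of forward singularities}\label{sec:finite}

In \eqref{DMB} two legs of an amplitude are joined by $n(p)\,\delta(p-p')$, with $n$ the Bose--Einstein density. In \eqref{explicit} they are joined by $K_{11}$, which is thermal only for $|u|\lesssim L/2$ and decays outside. The delta function is therefore spread over a width $1/L$. We now show that this makes every order finite.

Multiply $K_{ab}$ by a smooth cutoff at $|u|,|u'|\sim\Lambda$. Then \eqref{explicit} pairs the on-shell amplitudes with test functions and is unambiguous. To study $\Lambda\to\infty$, write the amplitudes as position-space diagrams with vertices $(u_i,v_i)$. Use a smooth partition of unity to split the integrals into shells $|u_i|\sim\lambda_i$, $|v_i|\sim\bar\lambda_i$, where $\lambda_i,\bar\lambda_i=1,2,4,\dots$ and the first shell includes the origin. Rescale each shell to unit size. There are three ingredients.

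\begin{enumerate}
\item By \eqref{map}, $e^{\pm y}\propto u+O(\ln|u|)$ as $u\to\pm\infty$, so the propagator at each end approaches that of the vacuum. A line between separated points with $\lambda_i\ge\lambda_k$ is $O(\lambda_i^{-2})$, hence $O(1/\lambda_i\lambda_k)$. Each derivative costs one more inverse power of the scale of the point on which it acts.
\item For nearby points the same scaling holds in the sense of distributions. The offset $i\beta/2$ between the two lines shrinks to an $i0$. At each end all the $i0$'s come from a single ordering of the operators, so they do not pinch.
\item Renormalized products at coincident points are homogeneous, up to logarithms, under separate rescalings of $u$ and $v$. These rescalings are generated by a boost and a dilatation, and the scheme is covariant and mass-independent.
\end{enumerate}
Including the measure, a set of shells contributes at most
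\be\label{bound}
{\rm const}\times\prod_i(\lambda_i\bar\lambda_i)^{1-h_i}\times\text{(powers of logarithms)}\,.
\ee
Since $h_i\ge2$, the sum over shells converges. The bound is uniform in $\Lambda$. The limit therefore exists, does not depend on the cutoff function, and is the same if we cut off the couplings instead of the kernel. Diagrams were needed only for this estimate: the value of \eqref{explicit} depends on $\mathcal S$ alone.

\subsection{Leading Order correction}

As a first example take one vertex, $S=1+\frac i2g\,Q\bar Q$ with $Q=\int\dd u\,O$. Let $Q_a$ be the average of $Q$ on line $a$. Then
\be
Z/Z_0=1+\tfrac i2g\,(Q_1\bar Q_1-Q_2\bar Q_2)\,.
\ee
At large $L$ we have $\frac12(Q_1+Q_2)=L\langle O\rangle_\beta+O(1)$, with $\langle\cdot\rangle_\beta$ the free thermal average. In the difference, the right halves of the two lines can be brought together across $\operatorname{Im}u=-\beta/4$, and the left halves across $\operatorname{Im}u=\beta/4$. What remains is the thermal circle,
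\be\label{period}
Q_1-Q_2=-i\int_0^\beta\dd s\,\langle O(-is)\rangle_\Sigma\ \longrightarrow\ -i\beta\langle O\rangle_\beta\,.
\ee
Eq.~\eqref{fmaster} gives $\Delta f=-g\langle O\rangle_\beta\langle\bar O\rangle_\beta$, which is minus the thermal average of the forward amplitude. For Nambu--Goto, $Q=P$ and $g=2\ell_s^2$, so $\Delta f=-\ell_s^2\pi^2c^2/72\beta^4$, in agreement with \cite{BEG}.

\section{Flux Tube free energy to all orders}\label{sec:proof}

We derive \eqref{master} in two steps. First we use causality to move the interactions between the walls to imaginary time. Then we read the result with $x$ as Euclidean time. The first step adapts the standard passage between real and imaginary time; see \cite{FL} for a renormalized treatment of the latter.

\subsection{From real to imaginary time}

Fix a small $\delta>0$ and set $x_0=L/2-2\delta$. Choose a smooth function $\tau\ge0$ of $|x|-x_0$ that vanishes for $|x|\le x_0$ and satisfies
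\be
|\tau'|<1\,,\qquad |x|-x_0-\delta<\tau(x)<|x|-x_0\qquad\text{for }|x|>x_0\,.
\ee
A smoothed hyperbola will do. The spacelike slices $t=\pm\tau(x)$ divide the worldsheet into a future, a past, and two side regions:
\be\label{regions}
\begin{aligned}
\mathcal F&:\ t>\tau(x) &&\Rightarrow\quad u,v>-L/2+\delta\,,\\
\mathcal P&:\ t<-\tau(x) &&\Rightarrow\quad u,v<L/2-\delta\,,\\
\mathcal M_\pm&:\ |t|<\tau(x),\ \pm x>x_0 &&\Rightarrow\quad \pm u>x_0\,,\quad \mp v>x_0\,.
\end{aligned}
\ee
The evolution factorizes accordingly, $S=S_{\mathcal F}S_{\mathcal M}S_{\mathcal P}$. By \eqref{regions}, every field in $S_{\mathcal F}$ commutes with $\sigma_<$, and every field in $S_{\mathcal P}$ commutes with $\sigma_>$.

For the moment, switch off the couplings smoothly at a distance $\Lambda$ beyond $|x|=L/2$, and normalize the vacuum energy to zero. Let $V_{\mathcal F}$ be the interaction Hamiltonian on the slice $t=\tau(x)$. Set $H_{\mathcal F}=H_0+V_{\mathcal F}$ and $V_{\mathcal F}(T)=e^{iH_0T}V_{\mathcal F}e^{-iH_0T}$. The time translates of the slice foliate $\mathcal F$, so
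\be
S_{\mathcal F}=\lim_{T\to\infty}U_T\,,\qquad U_T=e^{iH_0T}e^{-iH_{\mathcal F}T}\,.
\ee
Since $U_T$ commutes with $\sigma_<$ and $U_TH_{\mathcal F}U_T^\dagger=H_0+V_{\mathcal F}(T)$, we have for every $T>0$
\be
e^{-\frac\beta4H_{\mathcal F}}\,\sigma_<\,e^{-\frac\beta4H_{\mathcal F}}
=U_T^\dagger\,e^{-\frac\beta4(H_0+V_{\mathcal F}(T))}\,\sigma_<\,e^{-\frac\beta4(H_0+V_{\mathcal F}(T))}\,U_T\,.
\ee
Insert this in the trace and let $T\to\infty$. The fields in $V_{\mathcal F}(T)$ have $u,v\sim T$, where the propagator on $\Sigma$ tends to the vacuum one. They survive only in vacuum diagrams. These sum to the expectation value of $e^{-\beta H_{\mathcal F}/2}$ in the interacting vacuum, which is one. The same argument applies to the past, and we obtain
\be
S_{\mathcal F}^\dagger\,\rho_{\rm out}\,S_{\mathcal F}=e^{-\frac\beta4H_{\mathcal F}}\sigma_<e^{-\frac\beta4H_{\mathcal F}}\,,\qquad
S_{\mathcal P}\,\rho_{\rm in}\,S_{\mathcal P}^\dagger=e^{-\frac\beta4H_{\mathcal P}}\sigma_>e^{-\frac\beta4H_{\mathcal P}}\,.
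\ee
The walls are essential here. In an infinite heat bath the insertions of $V_{\mathcal F}(T)$ would not decouple. We have thus shown that
\be\label{deformed}
Z=\Tr\Big[e^{-\frac\beta4H_{\mathcal P}}\sigma_>e^{-\frac\beta4H_{\mathcal P}}\ S_{\mathcal M}^\dagger\ e^{-\frac\beta4H_{\mathcal F}}\sigma_<e^{-\frac\beta4H_{\mathcal F}}\ S_{\mathcal M}\Big]\,.
\ee

Now expand \eqref{deformed} in the couplings. A vertex at position $x$ is integrated along the closed time contour
\be\label{contour}
-\tau(x)\ \to\ \tau(x)\ \to\ \tau(x)-\tfrac{i\beta}2\ \to\ -\tau(x)-\tfrac{i\beta}2\ \to\ -\tau(x)-i\beta\,.
\ee
By \eqref{regions} this contour avoids the cuts \eqref{cuts}. For $|x|<x_0$ it is just the Euclidean thermal circle.

No new counterterms are needed. Give the real segments their usual infinitesimal downward tilt. Two points with the same $u$, or the same $v$, have the same $\operatorname{Im}t$. They then lie on a common spacelike slice, and so they coincide. The only singularities are thus at coincident points, where the propagator has its flat-space form. Surface terms produced by cutting the evolution along a slice cancel between adjacent pieces.

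\subsection{The crossed channel}

Cut the left-moving surface along the circles $\operatorname{Re}u=\pm x_0$, and the right-moving one along $\operatorname{Re}v=\mp x_0$. Each splits into a flat cylinder of length $2x_0$ and two caps. By \eqref{regions} and \eqref{contour}, the vertices fall into three groups.

\begin{enumerate}
\item Vertices with $x>x_0$ have all their fields in the caps $\operatorname{Re}u>x_0$ and $\operatorname{Re}v<-x_0$. The free path integral on these caps, summed over such vertices, defines a state $|B_+\rangle$ in the Fock space of the circle. It has zero transverse momentum, since only currents are inserted.
\item Vertices with $x<-x_0$ define a state $\langle B_-|$ in the same way.
\item Vertices with $|x|<x_0$ are integrated over the whole Euclidean cylinder. Ordered in $x$, they form the Dyson series of $e^{-2x_0H_\beta}$. By Euclidean invariance, $H_\beta$ is the Hamiltonian of the same theory on a circle of length $\beta$.
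\end{enumerate}
Sewing the free correlators along the circles gives
\be\label{sewn}
Z(L)=\langle B_-|\,e^{-(L-4\delta)H_\beta}\,|B_+\rangle\,.
\ee
A change of $L$ translates each cap rigidly, together with its cut, its contour and its cutoff. Hence $B_\pm$ do not depend on $L$.

It remains to remove the cutoff. On the left-hand side of \eqref{sewn} we use \eqref{bound}. At times $|t|\gg\Lambda$ the interaction region acts as a point-like impurity. Its operators have weight at least two, because the identity has been subtracted and a single current is odd in $X$, so the same estimate covers these times. On the right-hand side, consider the overlap of $B_+$ with a fixed Fock state. Far out, the vertical parts of \eqref{contour} approach a fixed value of $\operatorname{Re}v$. After rescaling $u$, the integration surface becomes the product of the real $u$ axis with a fixed contour in $v$, and $\operatorname{Im}u$ only records the operator ordering. The same holds with $u$ and $v$ exchanged. Thus \eqref{bound} applies again and the overlaps converge.

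Inserting eigenstates of $H_\beta$ in \eqref{sewn} now gives \eqref{master}, with
\be
b_n=e^{4\delta E_n}\langle B_-|n\rangle\langle n|B_+\rangle\,.
\ee
By \eqref{z0}, $b_0\neq0$ in the free theory. The free ground state is unique and separated by a gap $2\pi/\beta$. At any fixed order we therefore have, for some integer $k$,
\be\label{slope}
\ln Z(L)=-LE_0(\beta)+\ln b_0+O\big(L^ke^{-2\pi L/\beta}\big)\,.
\ee
Together with $f=\ell_s^{-2}+E_0/\beta$, this proves \eqref{fmaster}. Individual terms of \eqref{explicit} contain higher powers of $L$, which are what is left of the forward singularities. Eq.~\eqref{slope} shows that they all cancel in the logarithm.

\subsection{Excited states}

Some $b_n$ vanish, for example by symmetry. To reach those levels, multiply $\sigma_>$ and $\sigma_<$ by products of currents supported on their own half-lines, at fixed distances from the endpoints. The result is still computed from $\mathcal S$ by Wick's theorem on $\Sigma$. The commutation properties used above are unchanged, so \eqref{sewn} holds with new states $B_\pm$.

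Already in the free theory these states span any finite set of levels. Suppose a finite-energy state $\psi$ were orthogonal to all of them. By analyticity $\langle\psi|j\cdots j\,\bar j\cdots\bar j|B_+\rangle$ would then vanish for currents on the cylinder, and hence for all products of oscillators. The Fock space is irreducible and $B_+\ne0$, so $\psi=0$. A matrix of overlaps that is invertible at zeroth order remains invertible in perturbation theory. Every level at zero transverse momentum can thus be read from the on-shell trace.

\subsection{Boundaries}

Let the Flux Tube occupy $x>0$ and end on a static source. We allow any local boundary interactions that are even in the currents and have weight at least two. The Dirichlet condition identifies $\bar j(v)=-j(v)$, so the scattering operator $\mathcal R$ acts on one chiral Fock space. It contains all multiparticle reflection amplitudes. Define, for a single chirality,
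\be
z_{\mathcal R}(L)=\Tr\big[\rho_{\rm in}\,\mathcal R^\dagger\rho_{\rm out}\,\mathcal R\big]\,.
\ee

Both factors of a bulk vertex now lie on the same surface $\Sigma$. The bound \eqref{bound} still holds, with one factor $\lambda^{1-h}$ for each boundary vertex. So does the derivation of \eqref{deformed}, restricted to $x>0$. The two caps of $\Sigma$ make up the same state $|B_+\rangle$ as before. The cylinder between them is the region $0<x<x_0$ together with its mirror image. Therefore
\be
z_{\mathcal R}(L)=\langle W|\,e^{-x_0H_\beta}\,|B_+\rangle\,,
\ee
where $\langle W|$ is the boundary state created by the Polyakov loop. It is normalized to have unit overlap with the ground state in the free theory.

In a parity invariant theory the mirror configuration gives $z_{\mathcal R}=\langle B_-|e^{-x_0H_\beta}|W\rangle$. The overlaps with the caps then cancel in the ratio with \eqref{sewn}, and
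\be\label{gmaster}
\boxed{\ g(\beta)^2\equiv\langle W|0\rangle\langle0|W\rangle=\lim_{L\to\infty}\frac{z_{\mathcal R}(L)^2}{Z(L)}\ }
\ee
Here $\ln g$ is the boundary entropy of \cite{AL}, measured from its free value. Equivalently, $g^2$ is the weight of the lightest closed string in the Polyakov loop correlator at zero transverse momentum, relative to the free string. Neither $S$ nor $\mathcal R$ needs to be integrable.

\section{Resummations and checks}\label{sec:checks}

We now evaluate the trace directly from $S$, without using Sec.~\ref{sec:proof}.

\subsection{Commuting charges}

Let $I_1=P,\ I_2,\dots$ be mutually commuting charges with local chiral densities. They need not conserve particle number. In the spirit of the bilinear deformations of \cite{SZ}, consider
\be\label{Sfamily}
S=\exp\Big(i\sum_k\kappa_kI_k\bar I_k\Big)\,.
\ee
For one chirality introduce the generating function
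\be
z(\mu,a)=\Tr\big[\sigma_>Y^\dagger\sigma_<Y\big]\,,\qquad Y=e^{-\mu\cdot I/2+ia\cdot I}\,,
\ee
expanded around $\mu=(\beta,0,\dots)$ and $a=0$. An insertion of $I_k$ is generated by $-\partial_{\mu_k}-\frac i2\partial_{a_k}$ on line 1 and by $-\partial_{\mu_k}+\frac i2\partial_{a_k}$ on line 2. Hence, at the expansion point,
\be\label{diffusion}
Z=\exp\Big[-\sum_k\kappa_k\big(\partial_{\mu_k}\partial_{\bar a_k}+\partial_{\bar\mu_k}\partial_{a_k}\big)\Big]\,z(\mu,a)\,z(\bar\mu,\bar a)\,.
\ee
For $k=1$ this resembles Cardy's diffusion equation for $T\bar T$ \cite{Cardy}.

To find $z$, let $I_k^-$ be the part of $I_k$ supported at $u<0$. It commutes with $\sigma_>$, and $I_k-I_k^-$ commutes with $\sigma_<$. By cyclicity of the trace,
\begin{align}
\partial_{a_k}z&=i\Tr\big[\sigma_>Y^\dagger[\sigma_<,I_k^-]Y\big]\nonumber\\
&=-i\Tr\big[\sigma_>[Y^\dagger,I_k^-]\sigma_<Y\big]-i\Tr\big[\sigma_>Y^\dagger\sigma_<[Y,I_k^-]\big]\,.
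\end{align}
Because the charges commute, $[I_l,I_k^-]$ is a local operator at $u=0$. Its connected correlators decay exponentially along the cylinder, so it does not feel the walls. Its average is therefore taken in the homogeneous ensemble $Y^\dagger Y=e^{-\mu\cdot I}$, which does not depend on $a$. Using also $\partial_{a_1}=\partial_L$, we find, up to exponentially small terms,
\be\label{flux}
\ln z=LJ_1(\mu)+a\cdot J(\mu)+C(\mu)\,,\qquad J_k(\mu)=\big\langle\,i[\mu\cdot I,I_k^-]\,\big\rangle_\mu\,.
\ee
The $J_k$ are the free energy fluxes familiar from hydrodynamics \cite{DD}.

Each $\partial_{a_k}$ in \eqref{diffusion} now produces a factor $J_k$. The remaining derivatives are summed by the Lagrange--Good formula \cite{Good}, which for a multi-index $n$ reads
\be\label{LG}
\sum_n\frac1{n!}\,\partial_\xi^n\big[\varphi(\xi)^n\,\Phi(\xi)\big]=\frac{\Phi(\xi_*)}{\det\big(1-\partial\varphi(\xi_*)\big)}\,,\qquad \xi_*=\xi+\varphi(\xi_*)\,.
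\ee
We take $\xi=(\mu,\bar\mu)$ and $\varphi=-(\kappa_kJ_k(\bar\mu),\kappa_kJ_k(\mu))$. The fixed point has $\bar\mu=\mu$, and
\be\label{fixed}
Z\simeq\frac{e^{2LJ_1(\mu)+2C(\mu)}}{\det(1-\mathcal K^2)}\,,\qquad \mu_k=\beta\,\delta_{k1}-\kappa_kJ_k(\mu)\,,\qquad \mathcal K_{kl}=\kappa_k\frac{\partial J_k}{\partial\mu_l}\,.
\ee
The logarithm is linear in $L$ at all orders, as \eqref{slope} requires, and $E_0=-2J_1(\mu)$.

\subsection{Comparison to the TBA and the Nambu--Goto spectrum}

Let $I_k$, with $k$ odd, be the sum of $p^k$ over all left-movers. Then \eqref{Sfamily} is the factorized $S$-matrix with two-body phase $\phi(p,q)=\sum_k\kappa_k(pq)^k$. Set $\varepsilon(p)=\sum_k\mu_kp^k$. Under the flow generated by $\mu\cdot I$ a particle moves with velocity $\varepsilon'(p)$, so
\be
J_k=c\int_0^\infty\frac{\dd p}{2\pi}\,\frac{\varepsilon'(p)\,p^k}{e^{\varepsilon(p)}-1}=-c\int_0^\infty\frac{\dd p}{2\pi}\,k\,p^{k-1}\ln\big(1-e^{-\varepsilon(p)}\big)\,.
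\ee
The fixed point \eqref{fixed} becomes
\be
\varepsilon(p)=\beta p+c\int_0^\infty\frac{\dd q}{2\pi}\,\partial_q\phi(p,q)\ln\big(1-e^{-\varepsilon(q)}\big)\,,\qquad
E_0=\frac c\pi\int_0^\infty\dd p\,\ln\big(1-e^{-\varepsilon(p)}\big)\,.
\ee
These are the massless TBA equations \cite{DFG2,bootstrap}, here obtained to all orders in $\phi$ without a Bethe ansatz.

For $S=e^{i\ell_s^2P\bar P}$ we have $J_1=\pi c/12\mu_1$, and the fixed point is
\be
J_1=\frac{\pi c}{12\beta}+\frac{\ell_s^2}{\beta}J_1^2\quad\Longrightarrow\quad f=\frac1{\ell_s^2}\sqrt{1-\frac{\pi c\,\ell_s^2}{3\beta^2}}\,.
\ee
The quadratic equation generates the Catalan numbers, whose origin on the scattering side was left open in \cite{BEG}. Here they come from the inversion \eqref{LG}.

In this case we can also test the excited states. The exact free trace is a sum of exponentials $e^{-L\epsilon_N(\beta)}$, with $\epsilon_N(\beta)=2\pi(N-c/24)/\beta$. Apply \eqref{LG} to each pair of terms in \eqref{diffusion}. The exponent is $E=\epsilon_N(\mu)+\epsilon_{\bar N}(\bar\mu)$, where $\mu=\beta+\ell_s^2\epsilon_{\bar N}(\bar\mu)$ and $\bar\mu=\beta+\ell_s^2\epsilon_N(\mu)$. Eliminating $\mu$ and $\bar\mu$ gives
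\be
\Big(E+\frac\beta{\ell_s^2}\Big)^2=\frac{\beta^2}{\ell_s^4}+\frac{4\pi}{\ell_s^2}\Big(N+\bar N-\frac c{12}\Big)+\frac{4\pi^2(N-\bar N)^2}{\beta^2}\,,
\ee
which is the known spectrum \cite{DFG2}.

Finally we test \eqref{gmaster} with $\mathcal R=\exp(\frac i2\sum_k\kappa_kI_k^2)$. The operator in \eqref{diffusion} is replaced by $\exp(-\sum_k\kappa_k\partial_{\mu_k}\partial_{a_k})$, so $z_{\mathcal R}\simeq e^{LJ_1+C}/\det(1+\mathcal K)$ at the same fixed point. The function $C$, which depends on the walls, drops out:
\be
g^2=\frac{\det(1-\mathcal K)}{\det(1+\mathcal K)}\,.
\ee
Ratios of determinants are characteristic of integrable $g$-functions \cite{DFRT}. For Nambu--Goto, $\mathcal K=-\ell_s^2J_1/\mu_1$, and so $g^2=\beta/(\ell_s^2M)$ with $M=\beta/\ell_s^2+E_0$. In the Nambu--Goto Polyakov loop correlator \cite{BC}, a closed string of mass $M$ enters as $\beta$ times a $(D-1)$-dimensional propagator. At zero transverse momentum and separation $r$ this is $\beta e^{-Mr}/2M$, which has the same prefactor $\beta/M$.

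\subsection{Particle production}\label{sec:production}

Take $S=e^{i\kappa Q\bar Q}$, where $Q=\int\dd u\,O$ is an arbitrary local charge. For example, $O=\ :\!(\partial_uj)^4\!:$ in $D=3$ gives a tree-level $2\to6$ amplitude and an irreducible $4\to4$ amplitude, so the TBA does not apply. Define the free thermal averages
\be
e=\langle O\rangle_\beta\,,\qquad \chi=\langle Q\,O\rangle_{\beta,\rm conn}\,,\qquad m=\langle\,i[Q,Q^-]\,\rangle_\beta\,,
\ee
and let $\mu$ be the potential conjugate to $Q$. Differentiating the extensive part of $\ln z$ gives $\partial_\mu J_P=-\langle O\rangle_\mu$. Together with \eqref{flux} this yields
\be
J_P=\frac{\pi c}{12\beta}-e\mu+\frac12\chi\mu^2+\dots\,,\qquad J_Q=\beta e+(m-\beta\chi)\mu+\dots
\ee
Solving $\mu=-\kappa J_Q$, we find
\be\label{second}
E_0=-\frac{\pi c}{6\beta}-2\kappa\beta e^2+\kappa^2\beta e^2\,(2m-3\beta\chi)+O(\kappa^3)\,.
\ee
The number-changing matrix elements of $Q$ contribute through $\chi$ and $m$. In appendix~\ref{app:euclid} we show that $2m=\beta\chi$, and that Euclidean perturbation theory gives $-2\kappa^2\beta^2e^2\chi$ at second order. This agrees with \eqref{second} for every $O$.

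\section{Conclusions}\label{sec:concl}

We have expressed the free energy, the closed string spectrum and the boundary entropy of a Flux Tube through traces that contain only physical scattering amplitudes. The formulas \eqref{master} and \eqref{gmaster} hold at all orders of the derivative expansion. Compared with the NNLO computation of \cite{BEG}, they need no off-shell continuation, no separate treatment of singular topologies, and no factorization of the $S$-matrix.

There are two limitations. First, the derivation is perturbative. The localization of asymptotic fields on which it rests holds non-perturbatively \cite{Tanimoto}, so we expect \eqref{master} to hold in any asymptotically complete local theory of these Goldstone bosons for which the trace exists. We have not proved this. Such a proof would be a natural step towards the causality bounds proposed in \cite{AH}.

Second, we used that all particles move at the speed of light along a line. Massive particles, and gluons in four dimensions, cannot be confined by conditions on their arrival times in the same way. An on-shell formula of this kind for the QCD equation of state remains to be found.

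\appendix

\section{The free trace}\label{app:free}

Moving a wall inserts a commutator with $P$. By \eqref{period},
\be
\partial_L\ln z_0=i(P_1-P_2)=\int_0^\beta\dd s\,\langle\,:\!j^2\!:(-is)\rangle_\Sigma\,,\qquad \langle\,:\!j^2\!:\,\rangle_\Sigma=-\frac c{24\pi}\{e^y,u\}\,,
\ee
where $\{\cdot,\cdot\}$ is the Schwarzian derivative. Write $\dd u/\dd y=\beta U/2\pi$, with $U=1+i\cosh y/\sinh y_0$. Deform the circle to $y=i\theta$, and denote the average over $\theta$ by an overline. Then
\be
\partial_L\ln z_0=\frac{\pi c}{6\beta}\ \overline{\left(\frac1{2U}+\frac{U''}{U^2}-\frac{3U'^2}{2U^3}\right)}
=\frac{\pi c}{6\beta}\ \overline{\left(\frac1{2U}+\frac{U-1}{4U^2}\right)}\,,
\ee
where primes are $y$ derivatives, and we integrated by parts and used $U''=U-1$. The averages are $\overline{U^{-1}}=\tanh y_0$ and $\overline{U^{-2}}=\tanh^3y_0$. Since $\dd L/\dd y_0=(\beta/\pi)\coth^2y_0$,
\be
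\frac{\dd\ln z_0}{\dd y_0}=\frac c{24}\,(3\coth y_0-\tanh y_0)\,,
\ee
which integrates to \eqref{z0}. The power of $\beta$ follows from scaling, because each of the two branch points has weight $c/16$.

\section{Euclidean perturbation theory at second order}\label{app:euclid}

Take $\mathcal L=2\kappa\,O\bar O$, with $O$ of weight $h$ and $\bar O$ its mirror image. At separated points, the time-ordered product of two vertices is $\kappa^2$ times
\be
\{O,O'\}\{\bar O,\bar O'\}+\operatorname{sgn}(v-v')\,[O,O']\{\bar O,\bar O'\}+\operatorname{sgn}(u-u')\,\{O,O'\}[\bar O,\bar O']\,,
\ee
where braces now denote anticommutators. The last two terms integrate to zero because $[Q,Q]=0$. Hence $S=e^{i\kappa Q\bar Q}$ through second order, up to a contact vertex of weight $2h-1$. Operators of odd weight have no thermal average, so this vertex does not affect $E_0$ at this order.

Let $G(u)=\langle O(u)O(0)\rangle_{\beta,\rm conn}$. It is even, meromorphic and periodic, and it decays along the cylinder. The second-order energy is
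\be
E_0^{(2)}=-2\kappa^2\beta\int\dd x\,\dd s\,\big(2e^2G+G\bar G\big)\,,\qquad u=x-is\,,
\ee
with a small disc around the origin removed and power divergences dropped. The integral of $G$ around the thermal circle vanishes, since the contour can be moved to infinity. Thus $G$ is the derivative of a single-valued function. By Stokes' theorem, $G\bar G$ integrates to a term on the edge of the disc. This contains only nonzero powers of the radius, so it drops out.

Let $c_2$ be the coefficient of $u^{-2}$ in $G$. The integral outside the disc equals the integral outside a thin horizontal strip plus $\pi c_2$. It also equals the integral outside a thin vertical strip minus $\pi c_2$. Integrating first over $x$ in one case and first over $s$ in the other gives
\be
\int\dd x\,\dd s\ G=\beta\chi+\pi c_2=-\pi c_2\,.
\ee
Therefore the integral equals $\beta\chi/2$, and $E_0^{(2)}=-2\kappa^2\beta^2e^2\chi$.

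To identify $m$, write $O(u)O(u')\sim\sum_nC_n(u')/(u-u')^n$. Symmetry under exchange gives $2C_1=\partial C_2-\frac12\partial^2C_3+\dots$, and $[Q,O]=2\pi i\,C_1$. Hence $i[Q,Q^-]=-\pi C_2$ up to derivatives. It follows that $m=-\pi c_2=\beta\chi/2$, as used in Sec.~\ref{sec:production}. For $Q=P$, $\kappa=\ell_s^2$ and $D=3$, the result is $E_0^{(2)}/\beta=-\ell_s^4\pi^3/432\beta^6$, the NLO term of \cite{BEG}.

\end{document}
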